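# Irreducible tensor products for unitary and orthogonal groups in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible tensor products of modules in non-defining characteristic for $SU_n(q)$ with $n\geq 7$ and for $\mathrm{Spin}^\varepsilon_n(q)$ with $n\geq 14$. For these groups this settles the cases $q=2$ and $q=3$, which were left open by Magaard and Tiep.

## 1. Introduction

Let $V$ and $W$ be irreducible modules of a finite group $G$, both of dimension at least 2. If $V\otimes W$ is again irreducible, we call it a non-trivial irreducible tensor product. For quasi-simple $G$, such a product places $G$ inside a tensor product subgroup of a classical group. These products therefore have to be known in order to determine the maximal subgroups of the finite classical groups, see [1].

For alternating groups the problem has been solved, see [2], [12], [13] and the references there. For groups of Lie type in non-defining characteristic, Magaard and Tiep [11] ruled out such products in most cases. Special linear groups were completed by Kleshchev and Tiep [8], and further results can be found in [14]. For unitary and orthogonal groups the fields with $q\leq 3$ remained open. This gap is, for example, the source of the exceptions in Theorem 1 of [10].

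Here we treat these two families. Let $F$ be an algebraically closed field of characteristic $\ell\geq0$, with $\ell\nmid q$. For $\ell\neq3$ the group $SU_n(2)$ has three irreducible Weil modules: $L_0$, of dimension $(2^n+2(-1)^n)/3$, and $L_1$ and $L_2\cong L_1^*$, of dimension $(2^n-(-1)^n)/3$.

**Theorem 1.1.** *Let $G=SU_n(q)$ with $n\geq7$, or let $G=\mathrm{Spin}_n^\varepsilon(q)$ with $n\geq14$, where $q$ is odd if $n$ is odd. Let $V$ and $W$ be irreducible $FG$-modules of dimension at least 2. Then $V\otimes W$ is irreducible exactly when $G=SU_n(2)$, $\ell\neq3$, one factor is $L_0$ and the other is $L_1$ or $L_2$.*

No novelty is claimed for the case $q\geq4$, or for the examples, since products of Weil modules were already studied in [11]. What is new is that there are no other examples for $q\leq3$, in any characteristic. The finitely many groups with $q\leq 3$ and smaller $n$ are not covered.

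The main idea comes from Morotti's paper [12], which builds on [2]. If $V\otimes W$ is irreducible, then there are very few homomorphisms $\mathrm{End}_F(V)\to\mathrm{End}_F(W)$. Such homomorphisms can be constructed by passing through a permutation module, whose basis is sent to a conjugacy class of group elements. In Section 6 of [12] these are double transpositions, and the resulting condition is tested on a small symmetric group. We use root elements instead.

For unitary groups this gives a linear relation between the transvections on $W$, which we follow down to $SU_2$ and $SU_3$. We also use a twisted form of the same permutation module, together with dimension bounds from Frobenius reciprocity as in [10] and [11]. It reduces the problem to an analogue of the JS-partitions of [12], and for orthogonal groups it is enough to finish the proof.

After the reduction to $q\leq3$ in Lemma 3.2, three cases remain:

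1. $G$ is orthogonal: there are no examples, by Theorem 8.1.
2. $G=SU_n(3)$: there are no examples, by Theorem 9.1.
3. $G=SU_n(2)$: this is dealt with in Theorems 9.2 and 9.3.

## 2. Notation and basic results

Let $G=G_n$ be $SU_n(q)$ or $\mathrm{Spin}^\varepsilon_n(q)$, with natural module $\mathcal V$. In the unitary case put $\delta=1$ and $\nu(v)=(v,v)$. In the orthogonal case put $\delta=2$ and let $\nu$ be the quadratic form. A vector $v$ is *singular* if $\nu(v)=0$. *Points* and *lines* are totally singular subspaces of dimension 1 and 2.

Fix mutually perpendicular hyperbolic pairs $e_i,f_i$, and let $\mathcal V_i=\langle e_1,f_1,\dots,e_i,f_i\rangle^\perp$. This is the natural module of a subgroup $G_{n-2i}$, to which all our notation also applies. If $\ell\nmid|H|$, then $\pi_H$ is the projection onto the $H$-fixed vectors.

For a totally singular subspace $E$, let $P_E$ be its stabilizer, $Q_E$ the unipotent radical of $P_E$, and $Z_E\leq Q_E$ the subgroup acting trivially on $E^\perp$. Fix a non-trivial character $\psi$ of $\mathbb F_q$. It identifies the characters of $Z_E$ with the Hermitian, respectively alternating, forms $h$ on $E$. We write $Y_h$ for the corresponding eigenspace of a module $Y$. The groups $Z_E$ with $\dim E=\delta$ are the *root subgroups*, and their non-identity elements are the *root elements*. In the unitary case these are the transvections.

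Let $Q=Q_{\langle e_1\rangle}$. In the unitary case $Q/Z_{\langle e_1\rangle}\cong\mathcal V_1$. In the orthogonal case $Q=\{u(e_1,w):w\in\mathcal V_1\}\cong\mathcal V_1$, where $u(e,w)$ is the unipotent element
$$x\mapsto x+(x,e)w-(x,w)e-\nu(w)(x,e)e .$$
Each $v\in\mathcal V_1$ thus gives a linear character $w\mapsto\psi((w,v))$ of $Q$, with the trace to $\mathbb F_q$ inserted in the unitary case. Its eigenspace is denoted $Y_v$, and $v$ is a *weight* of $Y$ if $Y_v\neq0$. In particular $Y_0=Y^Q$. For $n\geq4$ every non-zero $SU_n(q)$-module has a weight, because every Hermitian form on a line has an isotropic point.

Now let $\dim E=\delta k$ and let $h$ be non-degenerate. The stabilizer $K_h$ of $h$ in a Levi complement contains $J_k\times G_{n-2\delta k}$, where $J_k=SU_k(q)$, respectively $Sp_{2k}(q)$. The group $Q_E$ has a unique irreducible module $\omega_h$ lying over $h$, and $\omega_h\otimes\omega_h^*$ is the regular module of $Q_E/Z_E$. We extend $\omega_h$ to $Q_EK_h$ by the Weil representation, so that $\omega_{-h}=\omega_h^*$.

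In the unitary case this extension is constructed in [3], on all of $GU_k(q)\times GU_{n-2k}(q)$. In the orthogonal case $G_{n-4k}$ acts by permutations in the Schrödinger model. The action of $J_k$ exists and is unique for $k\geq4$, since $J_k$ is then perfect with trivial Schur multiplier. For smaller $k$ it is obtained by restriction.

For any $FG$-module $Y$ we can then write
$$Y_h\cong\omega_h\otimes Y^{(k)}$$
for a $K_h$-module $Y^{(k)}$, the Fourier–Jacobi module. We put $Y'=Y^{(1)}$. If $n-2\delta k\geq\delta$, then all choices of $h$ are conjugate. The *rank* of $Y$ is the largest $k$ for which some $Y^{(k)}$ is non-zero (compare [5]).

**Lemma 2.1.** *Let $Y$ be an $FG$-module.*

1. *Let $E=E_1\oplus E_2$ and $h=h_1\perp h_2$, where $\dim E_1=\delta j$ and $h_1$ is non-degenerate. Then $Y_h\cong\omega\otimes(Y^{(j)})_{h_2}$, where $\omega$ is the module $\omega_{h_1}$ for $G_{n-2\dim E_2}$. The subgroups $Q_{E_2}$ and $SL(E_2)$ of $G_{n-2\delta j}$ act on the second factor only.*
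2. *$Y^{(j+k)}\cong(Y^{(j)})^{(k)}$ as modules for $J_j\times J_k\times G_{n-2\delta(j+k)}$. In the unitary case the isomorphism also commutes, up to scalars, with those elements of $GU_j(q)$ which act on $Y$.*
3. *Let $n\geq4+\delta$ and $j=3-\delta$, so that $J_j\cong SL_2(q)$. For $v\neq0$, the $G_{n-4}$-module $Y_v$ is isomorphic to the eigenspace in $Y^{(j)}$ of a root subgroup of $J_j$, for the character $b\mapsto\psi(b\nu(v))$.*
4. *Suppose that, for each singular $v\neq0$, the root subgroups $Z_E\leq G_{n-2}$ with $v\in E$ act trivially on $Y_v$. Then $(Y')^Q\cong(Y^Q)'$.*

*Proof.* We have $Z_E=Z_{E_1}\times N\times Z_{E_2}$ with $N\leq Q_{E_1}$. The mixed model of the Weil representation identifies $(\omega_{h_1})^N$ with $\omega$, with $Q_{E_2}$ and $SL(E_2)$ acting trivially. This gives (1), and (2) is the case where $h_2$ is non-degenerate.

For (3), take $E=\langle e_1,e_2\rangle$, with $e_1,e_2$ a hyperbolic pair for $h$. The image of $Q\cap Q_E$ in $Q_E/Z_E$ is a Lagrangian subspace. The corresponding fixed vector of $\omega_h$ is also fixed by $G_{n-4}$ and by $Q\cap J_j$. In the orthogonal case this identifies $Y^{(j)}$ with $\bigoplus_cY_{f_2+ce_2}$. In the unitary case it identifies $Y^{(j)}$ with the $Z_{\langle e_2\rangle}$-fixed vectors in this sum, and $Z_{\langle e_2\rangle}$ permutes regularly the vectors $f_2+ce_2$ of a given norm. In both cases $Q\cap J_j$ acts by the stated character, and all non-zero vectors of a given norm are conjugate.

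For (4), apply (1) with $E_1=\langle e_2,\dots,e_{\delta+1}\rangle$, $E_2=\langle e_1\rangle$ and $h_2=0$. The $(Q\cap Q_E)$-fixed vectors of $Y_h$ form $\omega\otimes(Y')^Q$. They also form the $h_1$-eigenspace of $Z_{E_1}$ in $\bigoplus_{v\in E_1}Y_v$. By assumption this is $(Y^Q)_{h_1}=\omega\otimes(Y^Q)'$. ∎

**Lemma 2.2.** *Let $E$ be totally singular of dimension $s=\delta k$, and not maximal. Let $r$ be the order of the field of $\mathcal V$. Then*
$$\sum_{h\text{ non-degenerate}}\dim Y_h\leq\frac{r^s}{1+r+\dots+r^s}\dim Y .$$

*Proof.* A Hermitian or alternating form on a space of dimension $s+1$ is non-degenerate on at most $r^s$ hyperplanes. Now average over the hyperplanes of a totally singular subspace of dimension $s+1$, all of which are conjugate to $E$. ∎

By a theorem of Howlett and Lehrer [7], $\pi_Q$ maps $Y^{Q^-}$ bijectively onto $Y^Q$, where $Q^-$ is the opposite radical. We use it in the following form.

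**Lemma 2.3.** *If $G$ is unitary and $t\notin P_{\langle e_1\rangle}$ is a transvection, then $\pi_Qt\pi_Q$ is bijective on $Y^Q$.*

The Weil characters of $GU_n(q)$ are
$$\zeta_i(g)=\frac{(-1)^n}{q+1}\sum_{a^{q+1}=1}a^i(-q)^{\dim\ker(g-a)}\qquad(0\leq i\leq q),\tag{2.1}$$
where the coefficients $a^i$ are lifted to complex roots of unity. The next lemma is contained in [6] and [4].

**Lemma 2.4.** *Let $G=SU_n(q)$ with $n\geq5$.*

1. *The reduction of $\zeta_i$ modulo $\ell$ has exactly one non-trivial composition factor $L_i$, and it is irreducible if $\ell\nmid q+1$. If $q+1$ is a power of $\ell$, then all the $L_i$ are isomorphic, and for even $n$ their Brauer character is the restriction of $\zeta_1$.*
2. *A non-trivial irreducible module has no non-zero weight if and only if it is one of the $L_i$.*

So by Lemma 2.1(3), the $L_i$ are the irreducible modules of rank 1. They extend to $GU_n(q)$. By (2.1) we have $\dim L_i'=1$, and if $\ell\nmid q+1$ then $L_i^Q$ affords the character $\zeta_i$ of $G_{n-2}$.

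## 3. Permutation modules

From now on $G$, $V$ and $W$ are as in Theorem 1.1, and $D=V\otimes W$.

Let $M$ be the permutation module on the class of root elements, and let $\varphi_Y:M\to\mathrm{End}_F(Y)$ send a root element to its action on $Y$. Both modules are self-dual, so we obtain a homomorphism $\varphi_W\varphi_V^*:\mathrm{End}_F(V)\to\mathrm{End}_F(W)$. The next lemma is our version of the criterion in [12].

**Lemma 3.1.** *If $D$ is irreducible and $g\in G$, then $\sum_t\mathrm{tr}_V(gt)\,t$, summed over all root elements, acts on $W$ as a scalar.*

*Proof.* The space $\mathrm{Hom}_G(\mathrm{End}_F(V),\mathrm{End}_F(W))\cong\mathrm{End}_G(D)$ has dimension 1, so it is spanned by $b\mapsto\mathrm{tr}(b)\,\mathrm{id}_W$. The given element acts as $\varphi_W\varphi_V^*(g)$. ∎

We now twist $M$. Let $X=Z_E$ be the root subgroup with $E=\langle e_1,\dots,e_\delta\rangle$. Each of its non-identity elements has centralizer $C=Q_EK$, where $K=K_\theta$ for any non-trivial character $\theta$ of $X$. Put
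$$\tau_\theta=(V_\theta\otimes W_{-\theta})^{Q_E}\cong V'\otimes W' .$$
This is a direct summand of the restriction of $D$ to $C$. Fix $\theta$, write $\tau=\tau_\theta$, and let
$$R=\mathrm{Ind}_C^G\tau=\bigoplus_t\tau(t),$$
with one summand for each root element $t$.

**Lemma 3.2.** *Assume that $D$ is irreducible. Then:*

1. *$D$ is a quotient of $R$, and $\dim R<2\dim D$;*
2. *the $K$-modules $\tau_\theta$ are irreducible and pairwise non-isomorphic;*
3. *$q\leq3$.*

*Proof.* By Frobenius reciprocity $D$ is a quotient of $R$. In the unitary case, Lemma 2.2 and the formula $|G:C|=(q^n-(-1)^n)(q^{n-1}+(-1)^n)/(q+1)$ give
$$\dim D\geq(q-1)^2(1+q^{-2})^2q^{2n-4}\dim\tau,\qquad|G:C|<\frac{(1+q^{-7})q^{2n-1}}{q+1}.$$
In the orthogonal case, $(q^2-1)|G:C|$ equals $(q^m-\varepsilon)(q^{2m-2}-1)(q^{m-2}+\varepsilon)$ for $n=2m$, and $(q^{2m}-1)(q^{2m-2}-1)$ for $n=2m+1$. Hence
$$\dim D\geq(q-q^{-2})^2q^{2n-8}\dim\tau,\qquad|G:C|<\tfrac{11}{8}q^{2n-6}.$$
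In both cases (1) follows.

If $\tau$ were reducible, it would have a non-zero submodule or quotient $S$ of at most half its dimension. Then $D$ would be a quotient or a submodule of $\mathrm{Ind}_C^GS$, contrary to (1). Also by (1), $\mathrm{Hom}_C(\tau,D)\cong\mathrm{Hom}_G(R,D)$ has dimension 1. This proves (2).

If $q\geq4$, take $a\in\mathbb F_q^\times$ with $a^2\neq1$. The element $\mathrm{diag}(a,a^{-1})$ of the group $SL_2(q)$ generated by $X$ and its opposite centralizes $K$ and moves $\theta$. This contradicts (2). ∎

## 4. Restrictions to centralizers of root elements

From now on $q\leq3$. We call an irreducible module $Y$ a *JS-module* if $Y'$ is irreducible under $K$. By Lemma 3.2, both factors of an irreducible tensor product are JS-modules.

**Lemma 4.1.** *Let $G$ be unitary and let $Y$ be a JS-module. If $q=2$, assume that $Y$ extends to $GU_n(2)$. Then all weights of $Y'$ are singular.*

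*Proof.* Let $d$ act trivially on $\mathcal V_1$, and on $\langle e_1,f_1\rangle$ as $-1$ if $q=3$, or as a scalar of order 3 if $q=2$. Then $d$ centralizes $K$, so it acts as a scalar on $Y'$, and hence on $Y^{(3)}$.

As an element of $GU_3(q)$, $d$ is a reflection. The group generated by its conjugates has derived subgroup $SU_3(q)$. So $J_3$ acts trivially on $Y^{(3)}=(Y')^{(2)}$, and Lemma 2.1(3) applies. ∎

In the orthogonal case $K=J_1\times G_{n-4}$. For a JS-module we can therefore write $Y'=\sigma_Y\boxtimes B_Y$, and $Y$ has rank 1 exactly when $B_Y$ is trivial. We call a module of an orthogonal group *singular* if all its weights are singular. By Lemma 2.1(3), this means that $J_1$ acts trivially on $Y'$.

**Lemma 4.2.** *Let $G$ be orthogonal and let $Y$ be a JS-module. Then $J_2$ acts on $Y^{(2)}$ by scalars. If $Y$ has rank at least 3, then $Y$ is singular.*

*Proof.* We may assume that $Y^{(2)}\neq0$. As a $J_1$-module it is a direct sum of copies of $\sigma_Y$. If $q=3$, the central involution of $J_1$ acts as a scalar, and its conjugates generate $Sp_4(3)$.

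If $q=2$, then $J_1\leq J_2$ is the natural inclusion $S_3\leq S_6$. Suppose that $\dim\sigma_Y=2$. Then 3-cycles have no fixed vectors, so $O_2(A_4)$ acts trivially. Hence $A_6$ acts trivially, which is absurd. So $\dim\sigma_Y=1$, and transpositions act as scalars.

In both cases the transvections of $J_3$ act on $Y^{(3)}$ by the scalars given by $\sigma_Y$. As $J_3$ is perfect, $Y^{(3)}\neq0$ forces $\sigma_Y$ to be trivial. ∎

**Lemma 4.3.** *Let $Y$ be a singular module of an orthogonal group $G_m$ with $m\geq10$. Then $Y'$ and $Y^Q$ are singular. For singular $y\neq0$, the subgroup $Q_{\langle y\rangle}$ of $G_{m-2}$ acts trivially on $Y_y$. In particular $(Y')^Q\cong(Y^Q)'$.*

*Proof.* The conjugates of $J_1$ generate $J_2$. So $J_2$ acts trivially on $Y^{(2)}$, and $Y'$ is singular. A weight $y$ of $Y^Q$ gives a weight $y+ce_1$ of $Y$ with respect to $Q_{\langle e_2\rangle}$, so $y$ is singular.

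Suppose that $Q_{\langle y\rangle}$ has a weight $z\neq0$ on $Y_y$. Choose a singular vector $z^*\in y^\perp/\langle y\rangle$ with $(z,z^*)\neq0$. The subgroup $Q_{\langle z^*\rangle}$ of $G_{m-4}$ acts freely on the orbit of $z$, so $Y_y$ contains its regular module. This is impossible, since $Y_y\cong Y'$ is singular. The last claim follows from Lemma 2.1(4). ∎

**Lemma 4.4.** *If $D$ is irreducible, then $V$ or $W$ has rank 1.*

*Proof.* Suppose not. Take $\dim E=2\delta$ and $h$ non-degenerate, and put $\tau_2=(V_h\otimes W_{-h})^{Q_E}\cong V^{(2)}\otimes W^{(2)}$. The translates of $\tau_2$ under $SL(E)$ span a copy $I$ of $\mathrm{Ind}_{J_2}^{SL(E)}\tau_2$. We first find a subgroup $H\leq P_E$ and a non-zero $H$-submodule $S\subseteq I$ with
$$|P_E:H|\dim S\leq\kappa\dim\tau_2,$$
where $\kappa$ is as in the table below.

In the unitary case, let $H_0$ consist of the elements of the Levi complement which act on $E$ as scalars of norm 1. This group fixes $h$ and centralizes $SL(E)$. The index of $H=Q_E\,SL(E)\,H_0$ in $P_E$ is 1 for $q=2$ and 4 for $q=3$. Irreducible modules of $SL_2(q^2)$ have dimension at most $q^2+1$. So any irreducible $H$-submodule $S$ of $I$ has dimension at most $(q^2+1)\dim\tau_2$.

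In the orthogonal case, take $H=Q_E(SL(E)\times G_{n-8})$, of index $q-1$. By Lemma 4.2, $J_2$ acts on $\tau_2$ trivially or by the sign character of $S_6$. In the first case $I$ contains a submodule of dimension $\dim\tau_2$. In the second it contains one of dimension $7\dim\tau_2$, since $\mathrm{Ind}_{S_6}^{A_8}\mathrm{sgn}\cong\Lambda^2F^8$.

Frobenius reciprocity now gives $\dim D\leq\kappa|G:P_E|\dim\tau_2$. Let $a$ be the number of non-degenerate forms on $E$, let $f$ be the fraction in Lemma 2.2, and put $\gamma=|G:P_E|/|Q_E|$. Since $\dim D\geq(a/f)^2|Q_E:Z_E|\dim\tau_2$, we obtain
$$(a/f)^2\leq\kappa\gamma|Z_E| .$$
Counting totally singular subspaces gives $\gamma\leq(1+q^{-5})/((1-q^{-2})(1-q^{-4}))$ in the unitary case, and $\gamma\leq(1+q^{-3})/\prod_{i=1}^4(1-q^{-i})$ in the orthogonal case. The inequality fails in each row of the table.

| $G$ | $a$ | $f$ | $\kappa$ | bound for $\gamma$ | order of $Z_E$ |
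|---|---|---|---|---|---|
| $SU_n(2)$ | 10 | 16/21 | 5 | 1.5 | 16 |
| $SU_n(3)$ | 60 | 81/91 | 40 | 1.2 | 81 |
| $\mathrm{Spin}^\varepsilon_n(2)$ | 28 | 16/31 | 7 | 4 | 64 |
| $\mathrm{Spin}^\varepsilon_n(3)$ | 468 | 81/121 | 2 | 4 | 729 |

∎

## 5. Dimensions of weight spaces

If $D$ is irreducible, then no character of a unipotent subgroup $U$ occurs in $D$ more often than in $R$. We compute multiplicities by Mackey's formula. If $U$ permutes the summands of $\bigoplus_zY(z)$, then each orbit contributes the multiplicity of the restricted character of the stabilizer $U_z$ in $Y(z)$.

**Lemma 5.1.** *Let $G$ be unitary, $D$ irreducible and $V$ of rank 1. If all weights of $W'$ are singular, then so are all weights of $W$.*

*Proof.* Let $v$ be non-singular. Transvections in $X$ contribute nothing to $R_v$, because $Q$ acts trivially on their summands. Those with another centre $p\perp e_1$ contribute nothing either, because a contribution would give a non-singular weight of $\tau$. The remaining transvections form $q-1$ regular $Q$-orbits. So $\dim R_v=(q-1)\dim\tau$.

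The $q-1$ summands $V_\theta\otimes W_{-\theta}$ already contribute this much to $D_v$. Hence $V^Q\otimes W_v=0$, and so $W_v=0$. ∎

**Lemma 5.2.** *Let $G$ be orthogonal. If $V$ has rank 1 and $W$ has rank $k\leq2$, then $D$ is reducible.*

*Proof.* Let $\dim E=s=2k+2$ and let $h$ be a non-degenerate form on $E$. The numbers of non-degenerate and of isotropic 2-spaces for $h$ are
$$a_1=\frac{(q^s-1)q^{s-2}}{q^2-1},\qquad a_0=\frac{(q^s-1)(q^{s-2}-1)}{(q^2-1)(q-1)} .$$
Let $m>0$ be the multiplicity in $W'$ of a form of rank $2k-2$ on a totally singular $2k$-space.

Each non-degenerate 2-space splits $h$ as $h_1+h_2$, with ranks 2 and $2k$. By Lemma 2.1(1), the corresponding subspaces $V_{h_1}\otimes W_{h_2}$ give
$$\dim D_h\geq a_1q^{2(n-2s)}m\dim V' .$$

Now let $t$ be a root element with line $l$, and put $E_l=E\cap l^\perp$. The group $Z_{E_l}$ centralizes $t$ and acts on $\tau(t)$ through $l^\perp/l$. So $t$ contributes to $R_h$ only if $h$ has rank at most $2k-2$ on $E_l$. This means that $E_l$ is the $h$-annihilator of an isotropic 2-space.

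Each such $E_l$ arises from $q^{2(s-2)}\cdot q^{2(n-2s)+1}$ lines $l$. For these lines the centralizer of $t$ in $Z_E$ is $Z_{E_l}$, which has index $q^{2s-3}$. Hence
$$\dim R_h=(q-1)a_0q^{2(n-2s)}m\dim V'<\dim D_h .$$
By Lemma 3.2, $D$ is reducible. ∎

**Lemma 5.3.** *Let $G$ be orthogonal. If $V$ has rank 1 and $W$ is singular of rank at least 2, then $D$ is reducible.*

*Proof.* Suppose that $D$ is irreducible. Then $\tau=\sigma\boxtimes B$, with $\sigma=\sigma_V$ and $B=B_W$. Let $s_a$, for $a\in\mathbb F_q$, be the multiplicities in $\sigma$ of the characters of a root subgroup. By Lemma 2.1(3), $\dim V_y=s_{\nu(y)}$ for $y\neq0$. The stabilizer of $y$ in $G_{n-2}$ acts trivially on $V_y$, since it is generated by conjugates of $G_{n-4}$.

With $y$ denoting a non-zero singular vector, put
$$b=\dim B_y>0,\qquad b_1=\dim(B^Q)_y,\qquad b_2=\dim(B^Q)^Q .$$
By Lemmas 2.1(3) and 4.3, we also have $\dim((W^Q)^Q)_y=b_2$.

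*Step 1: the non-singular weight spaces.* Fix $a\neq0$ and let $v=f_4+ae_4$. Root elements in $Q$ contribute only singular weights to $R$. The same holds for the other root elements whose line is perpendicular to $e_1$, because $B$ is singular.

Every remaining root element is $Q$-conjugate to $u(f_1,z)$ for a unique non-zero singular $z\in\mathcal V_1$. Its centralizer in $Q$ is $u(e_1,\langle z\rangle)$, which acts on its summand as a root subgroup of $J_1$. Thus
$$R_v=\bigoplus_zR(z),\qquad D_v=(V_v\otimes W^Q)\oplus\bigoplus_zV_{v-z}\otimes W_z,$$
where $z$ runs over the non-zero singular vectors of $\mathcal V_1$.

In both sums, unipotent elements of $G_{n-2}$ fixing $v$ and $z$ act on the $z$-summand through $z^\perp/\langle z\rangle$. For $D_v$ this uses Lemma 4.3. They act as on a direct sum of copies of $B$, possibly twisted by an isometry. If $c=(z,v)$, the number of copies is $s_{\pm c}$ in $R_v$, with a fixed sign, and $s_{a-c}$ in $D_v$.

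*Step 2: two characters.* Let $U$ be the group of elements $u(e_2,w')u(e_3,w)$ with $w'\in\mathcal V_2\cap v^\perp$ and $w\in\mathcal V_3\cap v^\perp$. For $\eta\in\{0,1\}$ consider its character
$$\lambda_\eta=\psi\big(\eta(w',e_3)+(w,e_4)\big).$$
Let $i_c$ be the multiplicity of $\lambda_\eta$ obtained from one copy of $B$ at each $z$ with $(z,v)=c$. Note that $e_4+\langle v\rangle$ contains exactly two singular vectors, namely $e_4$ and $-f_4/a$. There are four kinds of $U$-orbits.

(a) $(z,e_2)\neq0$. Representatives are $\beta f_2+ce_4$ with $\beta\neq0$. The stabilizer contains one element for each $w$, and this element has $w'\in\langle e_3\rangle$. Identifying $z^\perp/\langle z\rangle$ with $e_2^\perp/\langle e_2\rangle$, it acts as $u(e_3,w)$. So each orbit contributes $2b$, independently of $c$.

(b) $(z,e_2)=0$ and $(z,e_3)\neq0$. Representatives are $\beta f_3+ce_4$, with stabilizer $\{u(e_2,w'):w'\perp z\}$. A weight of $B$ which restricts to $\lambda_\eta$ is represented by a singular vector of $\eta e_3+\langle v\rangle$ perpendicular to $z$. So each orbit contributes 0 if $\eta=1$, and $\dim B^Q$ if $\eta=0$.

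(c) $z\perp e_2,e_3$ and $z\notin\langle e_2,e_3\rangle$. Representatives are the vectors $z\in\mathcal V_3$, and the stabilizer is given by $w,w'\perp z$. As in (b), only the weight $\eta e_3$ of $B$ matters.

If $\eta=1$, the elements $u(e_3,w)$ act trivially on $B_{e_3}$ by Lemma 4.3. So we need $e_4\in\langle z,v\rangle$. The total contribution is $2b$ for $c\neq0$, and 0 for $c=0$.

If $\eta=0$, we need a weight $y\in\{e_4,-f_4/a\}$ of $B^Q$ with $y\perp z$. Then $z=\gamma y+z_1$, where $\gamma$ is determined by $c$ and $z_1\in\mathcal V_4$ is singular. For each $y$, every $z_1\neq0$ contributes $b_1$. The value $z_1=0$ is possible only for $c\neq0$, and contributes $b_2$.

(d) $z\in\langle e_2,e_3\rangle$, so that $c=0$. The elements of $U$ of the form $u(z,\cdot)$ act trivially on the summand. So only $\eta=0$ and $z\in\langle e_2\rangle$ contribute, giving $2(q-1)b$ in total.

It follows that $i_c=i_1$ for all $c\neq0$, and that
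$$i_1-i_0=\begin{cases}2b&\text{if }\eta=1,\\ 2b_2-2(q-1)b&\text{if }\eta=0.\end{cases}$$

*Step 3: comparison.* The multiplicity of $\lambda_\eta$ in $D_v$ is at most that in $R_v$. So
$$(s_0-s_a)(i_1-i_0)+s_am_\eta\leq0,$$
where $m_\eta$ is the multiplicity of $\lambda_\eta$ in $W^Q$. For $\eta=1$ this gives $s_0\leq s_a$. Since $m_0\geq2b_2$, for $\eta=0$ it gives $(s_a-s_0)(q-1)b+s_0b_2\leq0$. Hence $s_a=s_0>0$ for all $a$.

By Step 1 we now have $\dim D_v-\dim R_v=s_0\dim W^Q$ for every non-singular $v$. So $W^Q=0$, and the kernel $S$ of $R\to D$ is singular.

Consider the multiplicity of a non-singular weight in the $G_{n-2}$-module $D^Q=\bigoplus_zV_{-z}\otimes W_z$. Only the $q-1$ regular orbits with $(z,e_2)\neq0$ contribute, so it equals $(q-1)s_0\dim B$. In $R^Q$, the $Q$-orbits of the root elements $u(f_1,z)$ contribute the same amount, and the root elements $u(e_1,z)$ contribute it once more. So $S^Q$ is not singular, contrary to Lemma 4.3. ∎

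## 6. Special homomorphisms

In this section and the next, $G$ is unitary. We now evaluate the homomorphism of Lemma 3.1 when $V$ is a Weil module. For a point $p$, let $s_p$ be the sum of the $q-1$ transvections with centre $p$. Its possible eigenvalues are $q-1$ and $-1$.

Consider the following relation on a $G_m$-module, where $\mu=(-q)^{m-j}$, $c$ is a scalar and $y$ runs over points:
$$\mu s_p+\sum_{y\not\perp p}s_y=c\qquad\text{for all points }p.\tag{6.1}$$
For $j=2,3$ these relations correspond to Liebeck's graph submodules of the permutation module on points [9]. We call the module *null of type $j$* if (6.1) holds with $c=(q-1)\mu$.

**Lemma 6.1.**

1. *If $V=L_i$ and $D$ is irreducible, then $W$ satisfies (6.1), with $j=3$ for $i=0$ and $j=2$ otherwise. If moreover $W$ is null and $\ell\neq2$, then $W^Q=0$.*
2. *If $q=2$, then every null module $Y$ has $Y^Q=0$.*

*Proof.* Let $\zeta^*$ be the value of $\zeta_i$ on a product of two transvections with distinct perpendicular centres. For a transvection $t_0$ with centre $p$, put
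$$x(t_0)=\sum_t(\zeta_i(t_0t)-\zeta^*)\,t .$$
The class sum of the transvections acts on $W$ as a scalar, and $\zeta_i$ reduces to $\mathrm{tr}_V$ up to an additive constant. So $x(t_0)$ acts on $W$ as a scalar, by Lemma 3.1. By (2.1), the coefficient of $t$ in $x(t_0)$ is:

- $(q-1)q^{n-2}$ if $t=t_0^{-1}$, and $-q^{n-2}$ for any other $t$ with centre $p$;
- 0 if $t$ has another centre perpendicular to $p$;
- $-(-1)^n\sum a^i$ otherwise, summed over the distinct eigenvalues $a\neq1$ of $t_0t$ with $a^{q+1}=1$.

In the last case, as $t_0$ runs over the transvections with centre $p$, every $a\neq1$ with $a^{q+1}=1$ occurs exactly once. The sum of these $a^i$ is $q$ for $i=0$, and $-1$ otherwise. Summing over $t_0$ gives (6.1).

Now take $p=\langle e_1\rangle$. On a null module, $\sum_{y\not\perp p}s_y$ annihilates the $X$-fixed vectors. If $q=2$, this element is a single $Q$-orbit sum, and Lemma 2.3 gives (2).

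If $q=3$, it is a sum $O_++O_-$ of two orbit sums. On $W$ we have
$$0=x(t_0^{-1})-x(t_0)=3^{n-1}(t_0-t_0^{-1})+\beta(O_+-O_-)$$
for some scalar $\beta$, and $\beta\neq0$ because $W$ is non-trivial. So $O_+=O_-$ on $W^X$. If $W$ is null and $\ell\neq2$, then both vanish there, and Lemma 2.3 gives $W^Q=0$. ∎

The relation passes to smaller unitary groups.

**Lemma 6.2.** *Let $Y$ be a $G_m$-module satisfying (6.1), with $m\geq4$.*

1. *If $m\geq6$ and $Y$ has a singular weight $v\neq0$, then $Y$ is null. In this case the subgroup $Q_{\langle v\rangle}$ of $G_{m-2}$ acts trivially on $Y_v$, and $Y_v$ is a null $G_{m-4}$-module of type $j$.*
2. *If $Y$ is null, then $Y'$ is null of type $j$, and $(Y')^Q\cong(Y^Q)'$.*
3. *If $Y$ is null, $m\geq5$ and $v$ is non-singular, then $Y_v$ is a null $G_{m-3}$-module of type $j-1$.*

*Proof.* Put $p_0=\langle e_1\rangle$. For a point $y$ of $\mathcal V_1$, let $\bar s_y$ be the average of the $Q$-conjugates of $s_y$. Fix a point $x$ of $\mathcal V_1$ and add up (6.1) over the $q^2$ points $p\neq p_0$ of the line $p_0+x$.

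A point not perpendicular to $p_0$ is perpendicular to exactly one of these. Its terms can therefore be eliminated using (6.1) for $p_0$. We obtain
$$q^2\mu\,\bar s_x+q^4\sum_{y\subseteq\mathcal V_1,\ y\not\perp x}\bar s_y=c+(q^2-1)\mu s_{p_0}.\tag{6.2}$$
On $Y_v$ we have $s_{p_0}=q-1$, and $\bar s_y$ acts as $s_y$ if $y\perp v$ and as 0 otherwise. This gives (3). For singular $v\neq0$ and $x=\langle v\rangle$ it gives
$$q^2\mu s_{\langle v\rangle}=c+(q^2-1)(q-1)\mu\quad\text{on }Y_v.\tag{6.3}$$

For (1), let $l\subseteq\mathcal V_1$ be a line containing $v$, and let $x\neq\langle v\rangle$ be a point of $l$. On $Y_v$ the sum in (6.2) depends only on $l$. So these $q^2$ operators $s_x$ agree on $Y_v$. For a form $h$ on $l$ occurring in $Y_v$, it follows that either all these points are isotropic or none is.

A non-zero Hermitian form on $l$ has 1 or $q+1$ isotropic points, and $q+1<q^2$. Hence $v$ lies in the radical of $h$, and $Z_l\cap Q_{\langle v\rangle}$ acts trivially on $Y_v$. These groups generate $Q_{\langle v\rangle}$. Now (6.3) gives $c=(q-1)\mu$, and (6.2) for $x\perp v$ becomes the null relation for $G_{m-4}$.

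For (2), a transvection of $G_{m-2}$ has trace $-q^{m-3}$ on $\omega_\theta$, which has dimension $q^{m-2}$. So $\bar s_y$ acts on $\omega_\theta\otimes Y'$ as $-q^{-1}\otimes s_y$, while $s_{p_0}=-1$. Thus (6.2) becomes the null relation for $Y'$. By (6.3), the hypothesis of Lemma 2.1(4) holds. ∎

## 7. Null modules and modules without singular weights

By Lemmas 6.1 and 6.2, the second factor of an irreducible tensor product is either null or has no non-zero singular weight. We study these two classes in turn.

**Lemma 7.1.** *Let $\ell\neq2$ and $m\geq2$. Let $Y\neq0$ be a null $G_m$-module of type $j\in\{2,3\}$ with $Y^Q=0$. Then $m$ is odd. If $q=2$, then also $j=3$ and $\ell=5$, and for $m=3$ the transvections act as $-1$.*

*Proof.* If $m\geq4$, then $Y'\neq0$, and $Y'$ satisfies the same hypotheses by Lemma 6.2(2). So we may assume that $m\leq3$.

If $m=2$, then $Q=X$, so every $s_p$ acts as $-1$. Then (6.1) gives $\mu=-1$. As $\mu\in\{1,-1/q\}$, $q\leq3$ and $\ell\neq2$, this is impossible.

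Let $m=3$ and $q=2$. The nine transvections generate a group $3^{1+2}{:}2$. Let $z$ be their sum and let $t$ be one of them. On a complex irreducible module of this group with non-zero $t$-fixed vectors, $z$ acts as $0$, $\pm3$ or $9$. So
$$z(z^2-9)(z-9)(1+t)=0$$
in the integral group ring. By (6.1), $z$ acts as 1 on the $t$-fixed vectors of $Y$. Hence $64(1+t)=0$ on $Y$, that is, $t=-1$. Now (6.1) gives $\mu=-4$. As $\mu=(-2)^{3-j}$, we get $j=3$ and $\ell=5$. ∎

**Lemma 7.2.** *Let $q=2$, $\ell=5$, and let $m\geq3$ be odd. Let $Y\neq0$ be a null $G_m$-module of type 3, and let $L$ afford $\zeta_0$. Then $T=L\otimes Y$ is not generated by $T^Q$.*

*Proof.* We use induction on $m$. By Lemma 6.1(2) we have $Y^Q=0$, so $T^Q\cong L'\otimes Y'$, where $\dim L'=1$.

If $m=3$, the transvections act as $-1$ on both factors, and so trivially on $T$. Together with $Q$ they generate $G_3$, so $T^Q$ is a submodule. Its dimension is $\frac14\dim T$.

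If $m=5$, then $\dim Y'=2\dim Y^{(2)}$ by Lemma 7.1. The space $\mathcal V_1$ has 27 non-zero singular vectors and 36 non-singular ones. By Lemma 2.1(3),
$$\dim T\geq10\,(8\dim Y'+27\dim Y^{(2)})=215\dim Y' .$$
There are 165 points, so $T^Q$ generates a submodule of dimension at most $165\dim Y'$.

Let $m\geq7$. By Lemmas 6.2(3) and 7.1, $Y$ has no non-singular weight. So $e_2$ is a weight. Let $l=\langle e_1,e_2\rangle$, and let $\pi$ be the projection onto the vectors of weight $e_2$ fixed by $Q_l$. By Lemma 6.2(1), $(L^Q)^Q\otimes Y_{e_2}$ is a direct summand of the $G_{m-4}$-module $\pi T$, and the inductive hypothesis applies to it.

Suppose that $T=\sum_pT^{Q_p}$, summed over all points. If $p\subseteq l$ or $p\not\subseteq l^\perp$, then $Q_l\cap P_p$ induces on $p^\perp/p$ the full unipotent radical of a point stabilizer. Since $(T^Q)^Q\cong(Y')^Q=0$, we get $\pi T^{Q_p}=0$ for these $p$.

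For every other $p$, the space $\pi T^{Q_p}$ is fixed by the unipotent radical of a point stabilizer in $G_{m-4}$. So $\pi T$, and hence each of its direct summands, is generated by its $Q$-fixed vectors. This is a contradiction. ∎

**Lemma 7.3.** *Let $q=2$. If $W$ has no non-zero singular weight, then $W$ extends to $GU_n(2)$.*

*Proof.* If $3\nmid n$, then $G$ is a direct factor of $GU_n(2)$. So let $3\mid n$, and in particular $n\geq9$.

We first show that $W^Q\neq0$. By Lemma 2.1, the transvections of $J_k$ act as $-1$ on $W^{(k)}$ for $k=2,3,4$. So $W'$ has no non-zero singular weight. Also $W^{(4)}=0$, since every non-zero $SU_4(2)$-module has a weight. Thus $W^{(2)}$ has no non-zero weight. If $W^Q=0$, two applications of Lemma 2.1(4) give $W^{(2)}\neq0$ and $(W^{(2)})^Q=0$. Then $W^{(2)}$ has no weight at all, which is impossible.

Let $d$ be as in Lemma 4.1. It generates $GU_n(2)$ modulo $G$ and centralizes the Levi complement of $P=P_{p_0}$, where $p_0=\langle e_1\rangle$. Suppose that $W$ does not extend. Then its three $d$-conjugates are pairwise non-isomorphic, so their direct sum $N$ is a quotient of $\mathrm{Ind}_P^GW^Q$. Thus $N=\sum_pN_p$, for subspaces $N_p\subseteq N^{Q_p}$ of dimension at most $\dim W^Q$ which are permuted by $G$. Hence $N^Q=\sum_p\pi_QN_p$.

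All points $p\not\perp p_0$ give the same space $\pi_QN_p$. Now let $l=p_0+p$ be a line. The group $SL(l)$ acts trivially on $N^{Q_l}$, because $N$ has no non-zero singular weight. Since $Q_l=(Q_l\cap Q)(Q_l\cap Q_p)$, we get
$$\pi_QN_p=\pi_Q\pi_{Q_l}N_p=\pi_Q\pi_{Q_l}N_{p_0}\subseteq N_{p_0}.$$
Therefore $3\dim W^Q=\dim N^Q\leq2\dim W^Q$, a contradiction. ∎

## 8. Orthogonal case

**Theorem 8.1.** *If $G$ is orthogonal, then $V\otimes W$ is reducible.*

*Proof.* Suppose not. By Lemmas 3.2 and 4.4, both factors are JS-modules and we may assume that $V$ has rank 1. By Lemma 5.2, $W$ has rank at least 3. So $W$ is singular by Lemma 4.2, which contradicts Lemma 5.3. ∎

## 9. Unitary case

**Theorem 9.1.** *If $G=SU_n(3)$, then $V\otimes W$ is reducible.*

*Proof.* Suppose not. By Lemmas 4.4 and 2.4 we may assume that $V=L_i$. We will show that $\tau_\theta\cong\tau_{-\theta}$, contrary to Lemma 3.2(2).

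Let $a\in\mathbb F_9$ have order 8. Let $g\in GU_n(3)$ map $e_1\mapsto ae_1$ and $f_1\mapsto a^{-3}f_1$, and fix $\mathcal V_1$ pointwise. Then $g$ centralizes $K$ and inverts $X$. If $n$ is odd, multiplying $g$ by a suitable scalar on $\mathcal V_1$ gives an element of $G$ with the same properties, and we are done. So let $n$ be even.

Assume first that $\ell\neq2$. By Lemmas 4.1 and 5.1, $W$ has no non-singular weight. By Lemmas 6.1, 6.2(1) and 7.1, it has no non-zero singular weight. So $W$ is also a Weil module. Both factors then extend to $GU_n(3)$, and $g$ maps $\tau_\theta$ isomorphically onto $\tau_{-\theta}$.

Assume now that $\ell=2$. Since $R^g\cong R$, Lemma 3.2(1) gives $D^g\cong D$. Let $1\neq t\in X$, and let $k\in K$ have odd order. As $(tk)^g=t^{-1}k$, the Brauer characters of $D$ and of $V$ each take equal values at $tk$ and $t^{-1}k$. By Lemma 2.4 and (2.1), the value for $V$ is
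$$\big((-3)^{\dim\ker(tk-1)}-1\big)/4,$$
which is non-zero because $tk$ fixes $e_1$. So the Brauer character of $W$ also takes equal values at these two elements.

It follows that $W_\theta$ and $W_{-\theta}$ have the same Brauer character on $K$, and so do $V_\theta$ and $V_{-\theta}$. Now $V_\theta\otimes W_{-\theta}\cong F[Q/X]\otimes\tau_\theta$ as $K$-modules, and the permutation character on $Q/X$ has no zeros. Hence the irreducible modules $\tau_\theta$ and $\tau_{-\theta}$ are isomorphic. ∎

**Theorem 9.2.** *If $G=SU_n(2)$ and $V\otimes W$ is irreducible, then $\ell\neq3$, one factor is $L_0$ and the other is $L_1$ or $L_2$.*

*Proof.* Again we may assume that $V=L_i$. Suppose that $W$ has a non-zero singular weight. Then $W$ is null by Lemmas 6.1 and 6.2. By Lemma 7.1, $n$ is odd, $\ell=5$ and $i=0$. As $D$ is irreducible and $D^Q\neq0$, this contradicts Lemma 7.2.

So $W$ has no non-zero singular weight, and it extends to $GU_n(2)$ by Lemma 7.3. By Lemmas 4.1 and 5.1 it has no non-singular weight either. Hence $W$ is a Weil module. Since $V\otimes V$ and $V\otimes V^*$ are reducible, and there is only one Weil module for $\ell=3$, the theorem follows. ∎

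**Theorem 9.3.** *If $G=SU_n(2)$, $\ell\neq3$ and $i\in\{1,2\}$, then $D=L_0\otimes L_i$ is irreducible.*

*Proof.* As a $G_{n-2}$-module, $D'\cong L_0^Q\oplus L_i^Q$, and these summands are irreducible of different dimensions.

Let $h_1$ and $h_2$ be the forms of rank 1 on $\langle e_1,e_2\rangle$ with radicals $\langle e_2\rangle$ and $\langle e_1\rangle$, and put $h=h_1+h_2$. The two summands of $D'$ give the two summands of
$$D_h=\big((L_0)_{h_2}\otimes(L_i)_{h_1}\big)\oplus\big((L_0)_{h_1}\otimes(L_i)_{h_2}\big).$$
These are interchanged by the element of $J_2$ which swaps $e_1$ and $e_2$. So every submodule $S$ of $D$ has $S'=0$ or $S'=D'$, and $G$ acts trivially on $S$ or on $D/S$. As $L_i\not\cong L_0^*$, the module $D$ has no trivial submodule or quotient. Hence $S=0$ or $S=D$. ∎

Together with Lemma 3.2(3), these four theorems prove Theorem 1.1.
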